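# A short proof of Chu's theorem on complete Nevanlinna–Pick de Branges–Rovnyak spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu characterized the de Branges–Rovnyak spaces that have the complete Nevanlinna–Pick property. We give a short, self-contained proof. The property says that one explicit linear map on $H^2$ is a contraction, and the adjoint of this map sends the constant $1$ to the function that the theorem asks for. No interpolation, factorization or realization theorem is used.

## 1. The theorem

A *Schur function* is a holomorphic function on the unit disc $\mathbb D$ with modulus at most $1$. Let $b$ be a nonconstant Schur function, so that $b(\mathbb D)$ is an open subset of $\mathbb D$. The de Branges–Rovnyak space $\mathcal H(b)$ has reproducing kernel
$$
k(z,w)=\frac{1-b(z)\overline{b(w)}}{1-z\bar w}.
$$
As in [4], we say that $\mathcal H(b)$ has the *complete Nevanlinna–Pick property* if the kernel
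$$
L(z,w)=1-\frac{k(z,0)\,k(0,w)}{k(0,0)\,k(z,w)}
$$
is positive semidefinite. The choice of $0$ as base point is immaterial; Remark 1 recalls why. Put
$$
a=b(0),\qquad \phi(x)=\frac{x-a}{1-\bar a x},\qquad c=\phi\circ b .
$$

**Theorem (Chu).** *For every nonconstant Schur function $b$, the following are equivalent.*

**(A)** *$\mathcal H(b)$ has the complete Nevanlinna–Pick property.*

**(B)** *There is a Schur function $\psi$ such that $c(z)=z\,\psi(c(z))$ for all $z\in\mathbb D$.*

**(C)** *There is a holomorphic function $h$ on $b(\mathbb D)$ such that $h(b(z))=z$ for all $z\in\mathbb D$, and $(x-a)/h(x)$ extends to a holomorphic function $q$ on $\mathbb D$ with $|q(x)|\le|1-\bar a x|$.*

The equivalence of (A) and (C) is [4, Theorem 1.1]. Condition (B) is a known restatement of (C); see [1, Theorem 1.2], which refers for it to Sautel [8].

## 2. Earlier proofs and what is new

The substance of the theorem is that positivity of $L$ produces a Schur function $\psi$ on the whole disc, although the equation in (B) involves only its values on $c(\mathbb D)$. There are three proofs to compare with.

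* **Chu [4]** rewrites (A) as a contractive inclusion of reproducing kernel spaces. He identifies three auxiliary spaces and their norms, using range spaces and the inclusion, sum and pull-back theorems. He then proves separately that $b$ is injective, inverts $b$, and obtains a multiplier after a projection computation.

* **Ahmed, Das and Panja [1]** give the shortest argument I know of, in a more general setting. After normalizing $b(0)=0$, they derive identity (1) below. They then obtain $\psi$ from two cited results: Leech's factorization theorem for complete Pick kernels, and the Ball–Trent–Vinnikov description of multipliers. On the disc one could cite instead the Nevanlinna–Pick theorem for infinite sets of nodes. Either way, the construction of $\psi$ lies inside the cited results.

* **Sau [7, Section 2]**, also in a more general setting, avoids those two results by a lurking isometry argument. He represents the positive kernel in an auxiliary Hilbert space, builds a block operator, and solves the resulting linear system. This gives a transfer function $A+xB(I-xD)^{-1}C$, which is bounded by means of the realization formula. The converse is a separate kernel computation.

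Sautel [8] extended the theorem to the Drury–Arveson space. For that work I rely on the account in [1].

**What is new is the proof.** We read (1) as a difference of two Gram kernels in $H^2$ itself. This turns (A) into a single operator equation, (2) below, from which both implications follow, with the formula $\psi=M1$. The proof needs no auxiliary space, no injectivity argument, no transfer function, and none of the theorems named above. It uses only the existence of adjoints, the open mapping and identity theorems for holomorphic functions, and two basic facts about $H^2$:

* $f(x)=\langle f,s_x\rangle$, where $s_x(\zeta)=1/(1-\bar x\zeta)$;
* multiplication by a Schur function does not increase the $H^2$ norm.

The ingredients are classical. Defining a contraction from a norm inequality is the device in Douglas's lemma [5]. The principle that Pick-type extension from a set of uniqueness needs only elementary duality goes back to work of FitzGerald and Horn; see the introduction of [2], and also [3, 6]. Up to a Möbius change of variable, $M$ is the multiplication operator that Chu reaches at the end of his proof. Here it is obtained at the outset, which is why the intermediate steps disappear.

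## 3. Proof

### (A) ⇔ (B)

We have $k(z,0)=1-\bar a\,b(z)$. Hence the usual identity
$$
1-\phi(x)\overline{\phi(y)}=\frac{(1-|a|^2)(1-x\bar y)}{(1-\bar a x)(1-a\bar y)}
$$
gives
$$
L(z,w)=1-\frac{1-z\bar w}{1-c(z)\overline{c(w)}}
=\frac{z\bar w-c(z)\overline{c(w)}}{1-c(z)\overline{c(w)}}. \tag{1}
$$
That is, $L(z,w)=\langle u_w,u_z\rangle-\langle v_w,v_z\rangle$, where
$$
u_z=\bar z\,s_{c(z)},\qquad v_z=\overline{c(z)}\,s_{c(z)} .
$$
So (A) says that $\|\sum\lambda_jv_{z_j}\|\le\|\sum\lambda_ju_{z_j}\|$ for all finite sums. Equivalently, there is a contraction $T$ on $H^2$ with $Tu_z=v_z$ for all $z$. (The inequality makes $T$ well defined on the span of the $u_z$. Extend it by continuity, and by zero on the orthogonal complement.) In terms of $M=T^*$, this condition reads $\langle Mf,u_z\rangle=\langle f,v_z\rangle$. Thus *(A) holds if and only if some contraction $M$ on $H^2$ satisfies*
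$$
z\,(Mf)(c(z))=c(z)\,f(c(z))\qquad(f\in H^2,\ z\in\mathbb D). \tag{2}
$$

If (B) holds, then $Mf=\psi f$ is such a contraction.

Conversely, given $M$, put $\psi=M1\in H^2$. Taking $f=1$ in (2) gives
$$
z\,\psi(c(z))=c(z).
$$
Substituting this into (2) shows that $Mf=\psi f$ on the nonempty open set $c(\mathbb D\setminus\{0\})$, and hence on $\mathbb D$. Therefore, for every $x\in\mathbb D$,
$$
|\psi(x)|\,\|s_x\|^2=|\psi(x)s_x(x)|=|\langle Ms_x,s_x\rangle|\le\|s_x\|^2 .
$$
So $\psi$ is a Schur function, and (B) holds.

### (B) ⇔ (C)

This is a change of notation. Since $\phi$ is an automorphism of $\mathbb D$, the formula $q(x)=(1-\bar a x)\,\psi(\phi(x))$ is a bijection between Schur functions $\psi$ and holomorphic functions $q$ on $\mathbb D$ with $|q(x)|\le|1-\bar a x|$. It turns the equation in (B) into
$$
b(z)-a=z\,q(b(z)). \tag{3}
$$

If (C) holds, then $x-a=h(x)q(x)$ on $b(\mathbb D)$, and putting $x=b(z)$ gives (3).

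If (3) holds, then $q\not\equiv0$, so $h(x)=(x-a)/q(x)$ is meromorphic on $\mathbb D$. By (3), $h(b(z))=z$ off the discrete set where $b(z)=a$, and hence everywhere by continuity. In particular $h$ has no pole in $b(\mathbb D)$, and (C) holds. ∎

## 4. Remarks

**1. The base point.** The definition in [4] allows any base point $\alpha$ in place of $0$. It is standard that this makes no difference, for the following reason. Put $J=1/k$. After conjugation by a nonvanishing function, the condition at $\alpha$ says that
$$
J(z,w)-\frac{J(z,\alpha)J(\alpha,w)}{J(\alpha,\alpha)}
$$
is negative semidefinite. This kernel is the Schur complement of the positive entry $J(\alpha,\alpha)$. So the condition holds exactly when every finite matrix $[J(z_i,z_j)]$ has at most one positive eigenvalue, and this does not involve $\alpha$.

**2. The domain of $h$.** The statement in [4] does not name the domain of $h$. The proof there takes it to be $b(\mathbb D)$, as we do. We have seen that $h$ extends meromorphically to $\mathbb D$, and poles can occur. For example, $b(z)=z/(3-2z)$ satisfies (B) with $\psi(x)=(1+2x)/3$, and $h(x)=3x/(1+2x)$ has a pole at $-1/2$.
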